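# The Kapranov–Schechtman theorem by factoring a coboundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kapranov and Schechtman describe perverse sheaves on a surface as representations of a doubled ribbon graph with relations. We give a short proof from the definitions. The relations at a vertex say exactly that the matrix $(\gamma_g\delta_h)$ is the cellular coboundary of a local system on a small circle. One distinguished triangle shows that a perverse sheaf is a local system together with a factorization of this coboundary at each singular point.

## 1. The theorem

Fix a field $k$. The vector spaces denoted by $E$, and the stalks of local systems, are finite-dimensional over $k$. We write $L(W)$ for the sections of a sheaf $L$ over $W$.

**The graph.** Let $S$ be a compact oriented surface with interior $X$. Let $K$ be a finite graph embedded in $X$ as a closed subset, with vertex set $N$. Loops, univalent vertices and legs running out to $\partial S$ are allowed. As in [KS], the closure of $K$ in $S$ is a graph, and the vertices considered have valency at least one. The graph is *spanning* if $K\hookrightarrow X$ is a homotopy equivalence. Put
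$$X^*=X\setminus N,\qquad U=X\setminus K.$$

A half-edge $h$ at a vertex $x$ is directed away from $x$. Write $e(h)$ for its edge and $h^+$ for the next half-edge counterclockwise. Let $U_h$ be the open sector between $h$ and $h^+$ in a small disc about $x$. It lies to the left of $h$ and to the right of $h^+$. At a univalent vertex, $h^+=h$ and $U_h$ is a slit disc.

**Perverse sheaves.** Objects of $\operatorname{Perv}(S,N)$ are local systems near $\partial S$, so we may work on $X$. In the normalization of [KS], they are the objects $F$ of the bounded derived category of sheaves such that:

- **(P1)** $F|_{X^*}$ is a local system $L$ in degree $0$.
- **(P2)** $\mathcal H^mF=0$ for $m\ne0,1$, and the cohomology stalks are finite-dimensional.
- **(P3)** $\mathcal H^0F$ has no nonzero section supported at a point of $N$.

This is the usual definition written out on a surface. Indeed, if $m$ is the lowest degree with $\mathcal H^mF\neq0$ near $x$, then $H^m_{\{x\}}(F)=\Gamma_{\{x\}}\mathcal H^mF$. So the costalk condition $H^{\le0}_{\{x\}}(F)=0$ amounts to (P3) and the absence of negative cohomology.

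**The category $\mathcal A_K$.** An object consists of spaces $E_x$ and $E_e$, for the vertices and edges, and maps
$$\gamma_h:E_x\to E_{e(h)},\qquad \delta_h:E_{e(h)}\to E_x$$
for the half-edges $h$ at $x$. They satisfy the following conditions.

- At a univalent vertex, $1-\gamma_h\delta_h$ is invertible.
- At any other vertex, $\gamma_h\delta_h=1$, the map $\gamma_{h^+}\delta_h$ is invertible, and $\gamma_g\delta_h=0$ for $g\ne h,h^+$.

Morphisms are families of linear maps commuting with all $\gamma_h$ and $\delta_h$.

**The functor $Q_K$.** For a perverse sheaf $F$, let $E_x,E_e$ be the stalks of the local cohomology sheaf $\mathcal H^1_K(F)$, and let $\gamma_h$ be its generization maps. A section $s\in L(U_h)$ has two coboundaries in local cohomology. Placing $s$ on the left of $h$ and zero on the right gives an element of $E_{e(h)}$. Extending $s$ by zero to the other sectors gives an element of $E_x$. The first assignment is bijective, as we shall see, and $\delta_h$ sends the first element to the second.

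This is the definition of $\delta_h$ in [KS, §2]. In [KS, §3] it is expressed through Verdier duality. Section 5 proves that the two descriptions agree.

**Theorem 1** ([KS, Theorem 3.6]). *If $K$ is spanning, then $Q_K$ takes values in $\mathcal A_K$, and $Q_K:\operatorname{Perv}(S,N)\to\mathcal A_K$ is an equivalence.*

## 2. Earlier proofs and what is new

For a disc with one ray, Theorem 1 is the classical $(\Phi,\Psi)$ description [GGM, B]. The case of two rays is contained in [KS2].

The proof in [KS] builds a Cousin complex on a disc and proves it perverse by Verdier duality. It refers to [KS2] for the argument that the two functors are inverse, and then glues stacks. Dyckerhoff, Kapranov and Soibelman [DKS] give a related, graph-free classification using $\infty$-categorical Kan extensions.

The most direct earlier argument I know is that of Dyckerhoff, Heine, Schneider and Tolmachov [DHST, §§1.3, 5.1]. They write the derived category as a lax limit of stable $\infty$-categories over the strata of a foliation, and present its terms by exit paths. They then single out the objects that are locally constant across the edges, and apply perverse $t$-exactness.

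Both [KS] and [DHST] glue data on $K$ to data on $X\setminus K$, so the local system must be reassembled across the edges. **We keep the local system on all of $X\setminus N$, and observe that $\mathcal A_K$ is the category of factorizations of its coboundary maps around the vertices.** Gluing then only changes finitely many stalks of an ordinary sheaf.

| Task | [KS] | [DHST] | Here |
|---|---|---|---|
| Local cohomology lies in one degree | [GGM] and induction on valency | perverse $t$-exactness | one injective sheaf map |
| Recovering objects and morphisms | method of [KS2], then stacks | lax descent and exit paths | one ordinary triangle |
| The glued object is smooth across edges and perverse | edge computation and duality | edge criterion and $t$-exactness | true by construction |

The proof occupies Sections 3 and 4. It uses only basic sheaf theory, the axioms of a triangulated category and elementary surface topology. It assumes no classification of perverse sheaves, even on the disc, and does not use that they form an abelian category. It treats all valencies at once, and also covers closed surfaces (Section 6).

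The contribution is this route to the theorem, and its ingredients have precedents. Describing extensions of perverse sheaves by factorizations is an idea of MacPherson and Vilonen [MV] and Beilinson [B]; a derived version using one ray is in [DHST, §2.3]. Triangle (1) below is the one used in [KS]. Step 2 is a two-term instance of the formalism of Cousin complexes [H, Ch. IV]. No result from these sources is assumed.

## 3. Perverse sheaves are factorizations

In this section $K$ need not be spanning. Let $j:U\to X$ and $\kappa:X^*\to X$ be the inclusions. For a local system $L$ on $X^*$, put
$$J=J(L)=j_*(L|_U).$$
Each point has arbitrarily small neighbourhoods meeting $U$ in finitely many contractible components. Hence $J=\mathbf Rj_*(L|_U)$, and $J$ has finite-dimensional stalks.

The natural map $L\to J|_{X^*}$ is the identity on $U$. Along an edge it is the diagonal $L\to L\oplus L$, with one summand for each side. So it is injective. Its cokernel $M$ is a sheaf on $X^*$ that vanishes on $U$ and is constant on each edge $e$, with value
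$$E_e=\bigl(L(e)\oplus L(e)\bigr)/\text{diagonal}.$$

At a vertex $x$, the stalk of $J\to\kappa_*M$ is a map
$$\partial_x:\quad C^0_x:=\bigoplus_{h\text{ at }x}L(U_h)\ \longrightarrow\ C^1_x:=\bigoplus_{h\text{ at }x}E_{e(h)}.$$
It records the jumps of a family of sections across the half-edges. In other words, it is the cellular coboundary of $L$ on a small circle about $x$, with one $0$-cell in each sector.

Let $\operatorname{Fact}_K$ be the category of local systems $L$ on $X^*$ equipped, at each vertex, with a factorization
$$C^0_x\xrightarrow{\ \delta_x\ }E_x\xrightarrow{\ \gamma_x\ }C^1_x,\qquad \gamma_x\delta_x=\partial_x .$$
A morphism is a map of local systems together with compatible maps of the spaces $E_x$.

**Theorem 2.** *There is an equivalence $\operatorname{Perv}(S,N)\simeq\operatorname{Fact}_K$. It sends $F$ to $L=F|_{X^*}$ and $E_x=\mathcal H^1_K(F)_x$, with $\delta_x$ the coboundary of local cohomology and $\gamma_x$ the generization map.*

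*Proof.* Define a *presentation* to be a local system $L$ on $X^*$ and a map of sheaves $d:J(L)\to\mathcal R$ on $X$, such that $\mathcal R$ has finite-dimensional stalks and
$$0\to L\to J\xrightarrow{d}\mathcal R\to0\quad\text{is exact on }X^*.$$
A morphism of presentations is a pair $(\lambda:L\to L',\ \rho:\mathcal R\to\mathcal R')$ with $\rho d=d'J(\lambda)$. We show that both categories in the theorem are equivalent to the category of presentations.

**Step 1. A perverse sheaf gives a presentation.** The adjunction map $v:F\to\mathbf Rj_*j^*F=J$ lies in the localization triangle
$$F\xrightarrow{\ v\ }J\xrightarrow{\ d\ }\mathcal R\xrightarrow{\ w\ }F[1],\qquad \mathcal R=\mathbf R\underline\Gamma_K(F)[1].\tag{1}$$
The map $\mathcal H^0F\to J$ is injective on $X^*$, hence everywhere by (P3). By (P2) and the long exact sequence, $\mathcal R$ is therefore a sheaf in degree zero, namely $\mathcal H^1_K(F)$, and
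$$0\to\mathcal H^0F\to J\to\mathcal R\to\mathcal H^1F\to0$$
is exact. So $\Theta(F)=(L,d)$ is a presentation.

A morphism $f:F\to F'$ with restriction $\lambda:L\to L'$ extends to a morphism of triangles $(f,J(\lambda),\rho)$. The map $\rho$ is unique: two choices differ by a map factoring through $J'$, and $\operatorname{Hom}(\mathcal R,J')=0$ because $\mathcal R|_U=0$. Thus $\Theta$ is an additive functor.

**Step 2. $\Theta$ is an equivalence.**

*Essentially surjective.* Given a presentation, let $F$ be the complex $[J\xrightarrow{d}\mathcal R]$ in degrees $0,1$. It satisfies (P1) and (P2) by definition. It satisfies (P3) because $\mathcal H^0F\subset J$, and $J$ has no nonzero sections supported in $K$. The projection $F\to J$ is the identity on $U$, so it is the adjunction map $v$. Its cone is $\mathcal R$, with $d$ as the next arrow. Hence $\Theta(F)\cong(L,d)$, naturally in the presentation by the uniqueness in Step 1.

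*Full.* Given $(\lambda,\rho):\Theta(F)\to\Theta(F')$, axiom TR3 supplies $f:F\to F'$ such that $(f,J(\lambda),\rho)$ is a morphism of triangles. On $X^*$ the map $v'$ is an injection of sheaves, so $v'f=J(\lambda)v$ gives $f|_{X^*}=\lambda$. Hence $\Theta(f)=(\lambda,\rho)$.

*Faithful.* Suppose $\Theta(f)=0$. Then $f[1]\circ w=0$, so $f=gv$ for some $g:J\to F'$. Since $F'$ has no negative cohomology, $g$ is just a map of sheaves $J\to\mathcal H^0F'\subset J'$. It vanishes on $U$, where $v$ is invertible and $f=0$. A map into $J'=j_*(L'|_U)$ that vanishes on $U$ is zero. So $g=0$ and $f=0$.

**Step 3. Presentations are factorizations.** In a presentation, $d$ identifies $\mathcal R|_{X^*}$ with $M$. Extending $M$ to a sheaf $\mathcal R$ on $X$ means choosing stalks $E_x$ and maps $\gamma_x:E_x\to(\kappa_*M)_x=C^1_x$. Explicitly, regarding $E_x$ and $C^1_x$ as skyscraper sheaves at $x$,
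$$\mathcal R=\kappa_*M\times_{\bigoplus_x C^1_x}\bigoplus_xE_x,\tag{2}$$
as one checks on stalks.

By the universal property of (2), extending $J|_{X^*}\to M$ to $d:J\to\mathcal R$ means choosing maps $\delta_x:J_x=C_x^0\to E_x$ with $\gamma_x\delta_x=\partial_x$. Likewise, in a morphism $(\lambda,\rho)$, the map $\rho$ is determined on $X^*$ by $\lambda$. Its stalks at the vertices are arbitrary maps compatible with $\gamma_x$ and $\delta_x$. ∎

## 4. Proof of Theorem 1

It remains to write $\operatorname{Fact}_K$ in coordinates. There are two isomorphisms
$$\alpha_h:L(U_h)\to E_{e(h)},\qquad \beta_h:L(U_h)\to E_{e(h^+)}.$$
The first places a section on the left of $h$, and the second places it on the right of $h^+$. Each places zero on the other side. By definition, $\partial_x$ sends $s\in L(U_h)$ to $\alpha_hs$ in the summand $h$ plus $\beta_hs$ in the summand $h^+$. Put
$$T_h=-\beta_h\alpha_h^{-1}:E_{e(h)}\xrightarrow{\ \sim\ }E_{e(h^+)},$$
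and identify $C^0_x$ with $C^1_x$ by the maps $\alpha_h$. Then
$$\partial_x=1-T_x,\tag{3}$$
where $T_x$ is the block matrix with $T_h$ in position $(h^+,h)$ and zeros elsewhere.

**Lemma 3.** *If $K$ is spanning, then $L\mapsto(E_e,T_h)$ is an equivalence from local systems on $X^*$ to families of spaces $E_e$ with arbitrary isomorphisms $T_h:E_{e(h)}\to E_{e(h^+)}$.*

*Proof.* Let $V$ be a closed ribbon neighbourhood of $K$ in $X$, made of a disc for each vertex and a band for each edge. Then $V\setminus N$ deformation retracts onto the union of small circles about the vertices and the parts of the edges outside these circles. This graph consists of disjoint contractible truncated edges, joined by one arc in each sector $U_h$.

A local system on $V\setminus N$ is therefore a family of spaces $L(e)$ with arbitrary transport isomorphisms $t_h:L(e(h))\to L(e(h^+))$. Choosing a side of each edge identifies $L(e)$ with $E_e$. It turns $t_h$ into $\pm T_h$, with a sign independent of $L$. This proves the lemma for $V\setminus N$.

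The passage from $V$ to $X$ is standard and is taken for granted in [KS]; here is a proof. Let $Y$ be the closure of $X\setminus V$ in $X$. By excision,
$$H_*(Y,\partial Y;\mathbb Z)=H_*(X,K;\mathbb Z)=0.$$
So each component $Y_0$ has exactly one boundary component, a line or a circle, and $H_1(\partial Y_0)\to H_1(Y_0)$ is bijective. The group $\pi_1(Y_0)$ is free, since $Y_0$ is a surface with boundary. It thus has rank at most one, and $\pi_1(\partial Y_0)\to\pi_1(Y_0)$ is bijective. Hence local systems and their morphisms extend uniquely from $\partial Y$ to $Y$, and so from $V\setminus N$ to $X^*$. ∎

By Lemma 3 and (3), an object of $\operatorname{Fact}_K$ amounts to spaces $E_x,E_e$, the components $\gamma_h,\delta_h$ of $\gamma_x,\delta_x$, and isomorphisms $T_h$, such that at every vertex
$$\bigl(\gamma_g\delta_h\bigr)_{g,h}=1-T_x.\tag{4}$$
At a univalent vertex, (4) reads $T_h=1-\gamma_h\delta_h$. At any other vertex it reads
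$$\gamma_h\delta_h=1,\qquad T_h=-\gamma_{h^+}\delta_h,\qquad \gamma_g\delta_h=0\quad(g\neq h,h^+).$$
Thus isomorphisms $T_h$ satisfying (4) exist exactly when the conditions defining $\mathcal A_K$ hold. They are then unique, and any family of maps commuting with all $\gamma_h,\delta_h$ commutes with them.

So forgetting the $T_h$ is an equivalence $\operatorname{Fact}_K\to\mathcal A_K$. Its composite with the equivalence of Theorem 2 is $Q_K$ as defined in Section 1. This proves Theorem 1. ∎

## 5. The description of $\delta_h$ by duality

This section is not needed for the equivalence. It checks that our functor is also the one written in [KS, §3], where $\delta_h$ is the transpose of $\gamma_h$ for the dual $F^\star=\mathbf R\mathcal Hom(F,k_X)$.

We use two standard facts [KaS, Chs. III and X]. First, $F^\star$ is perverse. Second, for open $W\subset K$, Verdier duality gives
$$H^1(W,\mathbf R\underline\Gamma_KF^\star)=H^1_c(W,F)^*,$$
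and restriction in $W$ is dual to extension by zero.

**Proposition 4.** *There are natural isomorphisms $E_x(F^\star)^*\cong E_x(F)$ and $E_e(F^\star)^*\cong E_e(F)$ under which $(\gamma_h^{F^\star})^*=\delta_h^F$.*

*Proof.* Let $W\subset K$ be a small open star about $x$, with open rays $I_h$, and put $\bar I_h=I_h\cup\{x\}$. By duality, $(\gamma_h^{F^\star})^*$ is extension by zero,
$$E_{e(h)}(F^\star)^*=H^1_c(I_h,L)\longrightarrow H^1_c(W,F)=E_x(F^\star)^*.$$
Below, $\underline E_Z$ is the constant sheaf on $Z$ with value $E$, extended by zero.

*Edges.* A constant sheaf on $[0,1)$ has no compactly supported cohomology. So the resolution $\underline E_{(0,1)}\simeq[\underline E_{[0,1)}\to\underline E_{\{0\}}]$ gives the orientation isomorphism $H^1_c((0,1),E)\cong E$. A direction of $e$ thus gives $H^1_c(e,L)\cong L(e)$, and its left side gives $L(e)\cong E_e$. Reversing the direction changes both signs, so the composite is canonical.

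*Vertices.* By Step 2, $F$ is naturally isomorphic to $[J\to\mathcal R]$. On each $I_h$, the right-hand summand of $J=L\oplus L$ maps isomorphically onto $\mathcal R$. Extended by zero, these pairs form an acyclic subcomplex of $[J\to\mathcal R]|_W$. Using the $\alpha_h$, the quotient is
$$G=\Bigl[\ \bigoplus_h\underline{E_{e(h)}}_{\,\bar I_h}\xrightarrow{\ \sum\delta_h\ }\underline{E_x}_{\,\{x\}}\Bigr].$$
Its first term has no compactly supported cohomology, so $H^1_c(W,F)=H^1_c(W,G)\cong E_x$.

With $E=E_{e(h)}$, extension by zero from $I_h$ factors as
$$\underline E_{I_h}\xrightarrow{\ \simeq\ }\bigl[\underline E_{\bar I_h}\to\underline E_{\{x\}}\bigr]\xrightarrow{\ (\text{inclusion},\ \delta_h)\ }G .$$
On $H^1_c$, the first arrow is the edge identification and the second is $\delta_h$. ∎

The identifications in [KS, Proposition 2.9] are read off from the same complex $G$, obtained there by rotating the star into the sectors.

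## 6. Closed surfaces

The spanning hypothesis entered only in Lemma 3, so the proof also handles closed surfaces, which have no spanning graph.

Suppose $S$ is closed and the components of $S\setminus K$ are open discs. Write $\bar h$ for the other half of the edge containing $h$. The discs correspond to the cycles $(h_1,\dots,h_m)$ of the permutation $h\mapsto\overline{h^+}$. For an object of $\mathcal A_K$, define $T_h$ by (4).

**Corollary 5.** *In this situation $Q_K$ identifies $\operatorname{Perv}(S,N)$ with the full subcategory of $\mathcal A_K$ on which $T_{h_m}\cdots T_{h_1}=(-1)^m$ for each such cycle.*

*Proof.* Local systems on $X^*$ are those on $V\setminus N$ with trivial monodromy around each complementary disc. The right side of $h^+$ is the left side of $h'=\overline{h^+}$, and continuation along that side is $\alpha_{h'}^{-1}\beta_h:L(U_h)\to L(U_{h'})$. So the monodromy around a disc is conjugate to $(-T_{h_m})\cdots(-T_{h_1})$. Now apply Theorem 2 and (4) as before. ∎

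## References

**[B]** A. Beilinson, *How to glue perverse sheaves*, in: K-theory, Arithmetic and Geometry, Lecture Notes in Math. 1289, Springer, 1987, 42–51.

**[DHST]** T. Dyckerhoff, T. Heine, S. Schneider, K. Tolmachov, *Lax descent and foliated Verdier duality*, arXiv:2610.29977.

**[DKS]** T. Dyckerhoff, M. Kapranov, Y. Soibelman, *Perverse sheaves on Riemann surfaces as Milnor sheaves*, arXiv:2012.11388.

**[GGM]** A. Galligo, M. Granger, Ph. Maisonobe, *$\mathcal D$-modules et faisceaux pervers dont le support singulier est un croisement normal*, Ann. Inst. Fourier 35 (1985), 1–48.

**[H]** R. Hartshorne, *Residues and Duality*, Lecture Notes in Math. 20, Springer, 1966.

**[KaS]** M. Kashiwara, P. Schapira, *Sheaves on Manifolds*, Springer, 1990.

**[KS]** M. Kapranov, V. Schechtman, *Perverse sheaves and graphs on surfaces*, arXiv:1601.01789.

**[KS2]** M. Kapranov, V. Schechtman, *Perverse sheaves over real hyperplane arrangements*, Ann. of Math. 183 (2016), 619–679.

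**[MV]** R. MacPherson, K. Vilonen, *Elementary construction of perverse sheaves*, Invent. Math. 84 (1986), 403–435.
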